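# Short proofs of the realization and rigidity theorems for higher-homotopy wild sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazas and Mitra proved that every compact metric space is the $\pi_n$-wild set of a Peano continuum, and that certain $n$-dimensional shape injective Peano continua are completely $\pi_n$-rigid. We give short proofs of both theorems at full strength. For realization, we write the continuum down explicitly from a space-filling loop. For rigidity, we use a self-map that fixes one sphere and collapses another, with no homology or group theory. Both arguments give slightly stronger statements.

## 1. Introduction

### Definitions

Spaces are Hausdorff, maps are continuous, homotopies are free, and $n\ge1$. A map is *essential* if it is not null-homotopic. A *Peano continuum* is a nonempty compact, connected, locally connected metric space.

Let $S_j\subset\mathbb R^{n+1}$ be the sphere with centre $(1/j,0,\dots,0)$ and radius $1/j$. The *earring* is $\mathbb E_n=\bigcup_{j\ge1}S_j$. Its spheres meet only at $0$ and shrink to $0$, and each $S_j\setminus\{0\}$ is open in $\mathbb E_n$.

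A map $f:\mathbb E_n\to X$ is *fully essential* if every $f|S_j$ is essential. The *$\pi_n$-wild set* of $X$ is
$$\mathbf w_n(X)=\{f(0)\mid f:\mathbb E_n\to X\text{ is fully essential}\}.$$
Call $f$ *pinned* if $g(0)=f(0)$ for every $g\simeq f$. The space $X$ is *completely $\pi_n$-rigid* if every point of $\mathbf w_n(X)$ equals $f(0)$ for some pinned, fully essential $f$.

Suppose that $X=\varprojlim K_i$ is a path-connected limit of a sequence of compact polyhedra, with projections $q_i$. Then $X$ is *$\pi_n$-shape injective* exactly when
$$\pi_n(X,x_0)\to\varprojlim\pi_n(K_i,q_i(x_0)),\qquad [u]\mapsto([q_iu])_i,$$
is injective. These notions agree with those of [BM1, §§2, 6].

### The theorems

The introduction of [BM1] states two main theorems, numbered 1.2 and 1.3. We prove both, in the following forms.

**Theorem A (realization).** *The $\pi_n$-wild set of a Peano continuum is a compact metric space. Conversely, every compact metric space $C$ embeds in a Peano continuum $X$ such that*

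1. *$\mathbf w_n(X)=C$;*
2. *$X\setminus C$ is a countable disjoint union of open $1$-cells and open $n$-cells;*
3. *$\dim X=\max\{\dim C,n\}$;*
4. *$X$ is completely $\pi_n$-rigid.*

**Theorem B (rigidity).** *Let $X$ be a path-connected inverse limit of a sequence of compact connected polyhedra of dimension at most $n$ with $(n-1)$-connected universal covers. Let $m\ge n$, and suppose that $X$ is $\pi_m$-shape injective. Then every fully essential map $\mathbb E_m\to X$ is pinned. In particular, $X$ is completely $\pi_m$-rigid.*

Theorem A without (4) is [BM1, Theorem 1.2]. The case $m=n$ of Theorem B gives [BM1, Theorem 1.3]. Section 4 recovers the homotopy invariance results of that paper.

### Previous proofs and what is new

The only earlier proofs of the two theorems that I know are those in [BM1]. The later papers [BM2] and [BP] quote the realization theorem from there. Rigidity in dimension one is older; see [BF, §9], which builds on work of Eda and Conner–Kent.

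**Realization.** The proof in [BM1, §5] glues an interval to $C$ along a surjection from the Cantor set. It checks by hand that the quotient is Hausdorff and invokes a $\pi_1$-injectivity lemma. It then defines a topology for shrinking point-attachments, identifies the resulting spaces with inverse limits, and bounds their wild sets using results on retracts and wedges.

We keep their plan of adding arcs and then small spheres, but need none of this apparatus. The single formula (1) below supplies all the arcs, and the spheres are placed in a product. Attaching small circles densely goes back to Eda [Ed], and the product model for circles appears in [CKKS, Definition 2.1].

**Rigidity.** As in [BM1], we reduce to a statement about homotopic spheres with disjoint images in a polyhedron. Their argument for it [BM1, Lemma 6.9] uses conjugacy in free products when $n=1$. When $n\ge2$ it uses the Hurewicz theorem, a choice of deformation-retracting neighbourhoods, and a Mayer–Vietoris sequence. We replace both cases by one application of the elementary simplex-by-simplex extension of maps (cf. [H, Lemma 4.7]).

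Besides these simplifications, conclusion (4) of Theorem A, the cases $m>n$ of Theorem B, and Proposition 4 go beyond [BM1]. No result of [BM1] is assumed.

### Classical facts used

Theorems A and B use elementary homotopy theory (covering spaces, homotopy extension, and non-contractibility of spheres). Theorem A also uses the following textbook facts.

* Every compact metric space embeds in the Hilbert cube $Q$, which is a Peano continuum.
* A metric space is a Peano continuum if and only if it is a continuous image of $[0,1]$, or equivalently of $S^1$ (Hahn–Mazurkiewicz). Peano continua are locally path-connected. See [N, Chapter VIII].
* For separable metric spaces, dimension does not increase on passing to a subspace, and a countable union of closed subsets of dimension at most $d$ has dimension at most $d$ [En, 1.1.2 and 1.5.3].

## 2. Realization

We first record the standard way to move base points (cf. [BM1, Proposition 2.9] and [BM2, §2]). A sequence of maps *converges to a point* $x$ if each neighbourhood of $x$ contains all but finitely many of their images.

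**Lemma 1.** *Let $X$ be a Peano continuum, and let $u_k:S^n\to X$ converge to $x$. After passing to a subsequence, there is a map $f:\mathbb E_n\to X$ with $f(0)=x$ and $f|S_k\simeq u_k$ for all $k$.*

*Proof.* Choose path-connected neighbourhoods $U_k$ of $x$ with diameters tending to $0$. Pass to a subsequence with $u_k(S^n)\subset U_k$. Dragging the base point along a path in $U_k$ deforms $u_k$, within $U_k$, to a map based at $x$. Take this map as $f|S_k$. Since the $U_k$ shrink to $x$, the resulting $f$ is continuous. ∎

### Proof of Theorem A

Let $X$ be a Peano continuum and let $x$ lie in the closure of $\mathbf w_n(X)$. Every open neighbourhood of $x$ contains a wild point, and hence the image of an essential map $S^n\to X$. By Lemma 1, $x$ is wild. Thus $\mathbf w_n(X)$ is closed, and so compact.

For the converse, let $C\subset Q$ be compact and nonempty. The empty case is treated after the proof.

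**Construction.** Choose a surjective map $\gamma:S^1\to Q$, where $S^1\subset\mathbb R^2$ is the unit circle. Define
$$\Gamma:S^1\to Q\times\mathbb R^2,\qquad \Gamma(z)=\bigl(\gamma(z),\ \operatorname{dist}(\gamma(z),C)\cdot z\bigr).\tag{1}$$
Its image $L$ is a Peano continuum. The points of $L$ with second coordinate $0$ form $C\times\{0\}$, which we identify with $C$. Moreover, $\Gamma$ maps the proper open subset $S^1\setminus\gamma^{-1}(C)$ of the circle homeomorphically onto $L\setminus C$, with inverse $(y,w)\mapsto w/|w|$. So $L\setminus C$ is a topological sum of countably many open arcs.

Let $c_1,c_2,\dots$ list each point of a countable dense subset of $C$ infinitely often. Put
$$\Sigma_j=\{c_j\}\times S_j,\qquad X=(L\times\{0\})\cup\bigcup_{j\ge1}\Sigma_j\ \subset\ L\times\mathbb E_n,$$
and identify $L$ with $L\times\{0\}$.

**Cells and dimension.** The set $X\setminus C$ is the disjoint union of $L\setminus C$ and the open $n$-cells $\Sigma_j\setminus\{c_j\}$. These sets are open in $X$, being the preimages of $L\setminus C$ and $S_j\setminus\{0\}$ under the two projections. This proves (2). Consequently $X$ is the union of $C$ and countably many compact cells of dimension at most $n$. It also contains $C$ and an $n$-sphere, so (3) holds.

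**$X$ is a Peano continuum.** The complement of $X$ in the compact metric space $L\times\mathbb E_n$ is the open set $\bigcup_j(L\setminus\{c_j\})\times(S_j\setminus\{0\})$. Hence $X$ is compact. It is connected because each $\Sigma_j$ meets $L$, and it is locally Euclidean off $C$.

For $c\in C$, take a connected open neighbourhood $V$ of $c$ in $L$ and an open ball $D\subset\mathbb R^{n+1}$ centred at $0$. Then $X\cap(V\times D)$ is the union of $V$ and the spherical caps $\{c_j\}\times(S_j\cap D)$ with $c_j\in V$. Each cap is connected and meets $V$, so this neighbourhood is connected. Such neighbourhoods form a base at $c$.

**The wild set.** A point outside $C$ has a contractible neighbourhood, so it is not wild.

Let $\rho_j:X\to\Sigma_j$ be the identity on $\Sigma_j$ and the constant $c_j$ on the closed set $X\setminus(\Sigma_j\setminus\{c_j\})$. This is a continuous retraction, so the inclusion $\iota_j:\Sigma_j\to X$ is essential. Given $x\in C$, some subsequence of $(\iota_j)$ converges to $x$. Lemma 1 gives a fully essential $f$ with $f(0)=x$ and $f|S_k\simeq\iota_{j_k}$, where $(\iota_{j_k})$ converges to $x$. This proves (1).

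**Rigidity.** The map $f$ just constructed is pinned. Indeed, let $g\simeq f$. Then $\rho_{j_k}\circ g|S_k$ is homotopic to a homeomorphism of spheres, so it is not constant. Hence $g(a_k)\in\Sigma_{j_k}$ for some $a_k\in S_k$. Since $a_k\to0$ and $g(a_k)\to x$, we get $g(0)=x$. This proves (4). ∎

*The empty case.* If $C=\varnothing$, compactness of $X$ forces us to read (2) as a partition into cells that need not be open subsets of $X$. Take the graph with two vertices $a,b$ joined by four open edges $e_1,\dots,e_4$, and attach $S^n$ at $a$. This $n$-dimensional polyhedron has no wild points. It is partitioned into the cells $e_1\cup\{a\}\cup e_2$, $\ e_3\cup\{b\}\cup e_4$ and $S^n\setminus\{a\}$.

## 3. Rigidity

The argument rests on one observation. Suppose that $u\simeq v$, and that a self-map $r$ of the target is the identity on the image of $u$ and constant on the image of $v$. Then
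$$u=ru\simeq rv=\text{constant}.\tag{2}$$

**Lemma 2.** *Let $K$ be a compact connected polyhedron of dimension at most $n$ with $(n-1)$-connected universal cover, and let $m\ge n$. If $u,v:S^m\to K$ are homotopic and have disjoint images, then they are null-homotopic.*

*Proof.* Let $p:K'\to K$ be the identity if $n=1$, and the universal cover if $n\ge2$. In either case $K'$ is $(n-1)$-connected. The homotopy $u\simeq v$ lifts to a homotopy $u'\simeq v'$ in $K'$: this is trivial for $n=1$, and for $n\ge2$ its domain $S^m\times[0,1]$ is simply connected.

Triangulate $K$ so finely that the images of $u$ and $v$ lie in disjoint subcomplexes $A$ and $B$, and lift the triangulation to $K'$. Define $r$ to be the identity on $p^{-1}(A)$ and constant on $p^{-1}(B)$. Extend it to $r:K'\to K'$ over the remaining simplices, in order of dimension. Vertices may be sent anywhere. For a $k$-simplex with $1\le k\le n$, the map already defined on its boundary extends because $K'$ is $(n-1)$-connected.

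By (2), $u'$ is null-homotopic. Hence so are $u=pu'$ and $v$. ∎

### Proof of Theorem B

Write $X=\varprojlim K_i$. Choose metrics $d_i\le1$ on $K_i$, and metrize $X$ by
$$d(x,y)=\sum_{i\ge1}2^{-i}d_i(q_ix,q_iy).$$
If $q_ix=q_iy$, then the first $i$ terms vanish, so $d(x,y)\le2^{-i}$.

Let $f:\mathbb E_m\to X$ be fully essential, let $g\simeq f$, and fix $j$. Since $X$ is path-connected, $f|S_j$ is homotopic to a map representing a nontrivial element of $\pi_m(X,x_0)$. By shape injectivity, $q_if|S_j$ is essential for some $i$, and hence for all larger $i$. For these $i$, Lemma 2 shows that $q_if(S_j)$ meets $q_ig(S_j)$. Therefore
$$\operatorname{dist}\bigl(f(S_j),g(S_j)\bigr)\le2^{-i}\quad\text{for all large }i,$$
and this distance is $0$. As $j\to\infty$, the sets $f(S_j)$ and $g(S_j)$ shrink to $f(0)$ and $g(0)$. Thus $f(0)=g(0)$. ∎

## 4. Consequences

For completeness we recover [BM1, Theorems 4.6 and 6.7], by essentially the same formal argument as there.

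**Proposition 3.** *A homotopy equivalence $\varphi:X\to Y$ restricts to a homotopy equivalence $\mathbf w_n(X)\to\mathbf w_n(Y)$. If $X$ and $Y$ are completely $\pi_n$-rigid, the restriction is a homeomorphism.*

*Proof.* A homotopy equivalence takes essential maps to essential maps, and hence wild points to wild points. Apply this to $\varphi$, to a homotopy inverse $\psi$, and to every stage of the homotopies $\psi\varphi\simeq\mathrm{id}$ and $\varphi\psi\simeq\mathrm{id}$. All of them restrict to the wild sets, which proves the first claim. (This also works for $n=0$.)

If $f$ is pinned, then $\psi\varphi f\simeq f$ gives $\psi\varphi(f(0))=f(0)$. So in the completely rigid case $\psi\varphi$ is the identity on $\mathbf w_n(X)$, and likewise $\varphi\psi$ is the identity on $\mathbf w_n(Y)$. ∎

Thus, for fixed $n$, two continua from Theorem A can be homotopy equivalent only if the prescribed compacta are homeomorphic. No restriction on their dimension is needed.

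We also recover [BM1, Corollary 1.4]. By Freudenthal's theorem, a compact metric space of dimension at most $2$ is the limit of a sequence of compact polyhedra of dimension at most $2$ [En, §1.13]. If the space is connected, we may keep only the component of each polyhedron that contains its image. Universal covers are simply connected, so Theorem B shows that every $2$-dimensional $\pi_2$-shape injective Peano continuum is completely $\pi_2$-rigid. By Proposition 3, two such continua that are homotopy equivalent have homeomorphic $\pi_2$-wild sets.

Finally, shape injectivity is not needed as a hypothesis when the map $r$ in (2) can be built on $X$ itself. Recall that $X$ is $LC^{n-1}$ if every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that all maps $S^k\to V$ with $0\le k\le n-1$ are null-homotopic in $U$.

**Proposition 4.** *A separable metric $LC^{n-1}$ space $X$ of dimension at most $n$ is completely $\pi_m$-rigid for every $m\ge1$.*

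*Proof.* We use Kuratowski's extension theorem ([K]; see also [B, Chapter III, §9]). It gives each point of $X$ a neighbourhood $V$ with the following property: if $Z$ is a separable metric space with $\dim Z\le n$, then every map from a closed subset of $Z$ into $V$ extends to a map $Z\to X$.

Let $f:\mathbb E_m\to X$ be fully essential, and suppose that $g\simeq f$ and $g(0)\ne f(0)$. Take such a neighbourhood $V$ of $f(0)$. For large $j$, the compact sets $f(S_j)$ and $g(S_j)$ are disjoint, and $f(S_j)\subset V$. The map that is the identity on $f(S_j)$ and the constant $f(0)$ on $g(S_j)$ therefore extends to $r:X\to X$. By (2), $f|S_j$ is null-homotopic, a contradiction. ∎
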